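# Existence and Complexity of Persistent Orientations in Rigid Formations

Claude

*Autonomous unpublished manuscript*

**Abstract**—Formations of autonomous agents often keep their shape through one-sided distance constraints, and persistence is the graph property which guarantees that this succeeds. This paper settles two questions raised when persistence was introduced: whether every rigid graph can be oriented to be persistent, and how hard persistence is to test. We first prove that every rigid graph in the plane has a persistent orientation, which can be found in polynomial time with the three degrees of freedom placed anywhere. We then show that the existence statement fails in every dimension $d\ge3$, where deciding whether such an orientation exists is NP-hard. Moreover, testing the persistence of a given directed graph is coNP-complete in the plane. More precisely, it is coNP-hard for every $d\ge2$ and every feasible number of degrees of freedom, except for the known tractable case of three degrees of freedom in the plane.

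## I. Introduction

Maintaining the shape of a formation is a basic task for teams of ground, aerial and underwater vehicles, with applications in surveillance, sensing and target localization [1]. A common approach is to hold some of the inter-agent distances constant. The shape is then preserved if the graph of these distances is rigid. In the plane, generic rigidity is characterized by the Laman counts [2] and can be tested in polynomial time [3].

In practice, sensing is often one-sided, and each distance is the responsibility of only one of its two agents. The graph is then directed, and rigidity is no longer enough, since an agent with too many constraints may be unable to satisfy them all. Hendrickx, Anderson, Delvenne and Blondel [4] introduced *persistence* to describe the directed graphs that do maintain the shape, and the notion was extended to $\mathbb R^d$ in [5]. A directed graph is persistent exactly when it stays rigid however its agents discard their constraints in excess of $d$. Two questions were left open in [4].

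The first question concerns design: can the edges of every rigid graph be directed so that the result is persistent? The answer is known to be positive for minimally rigid graphs in the plane [4], [6], and for special families such as complete graphs and wheels [7]. The existence of an *acyclic* persistent orientation can be decided efficiently [8], and rules for merging persistent formations are given in [9]. Recently, every rigid graph was shown to have an *admissible* orientation [10], which is a different, spectral property. However, these results do not provide a persistent orientation for a general graph with redundant edges.

The second question concerns verification: can persistence be tested in polynomial time? The criterion above involves exponentially many subgraphs. Efficient planar tests are known for acyclic graphs [4] and, more generally, by the work of Bang-Jensen and Jordán [8], for graphs with three degrees of freedom (DOFs). To our knowledge, the general case has remained open.

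In this paper, we answer both questions in every dimension $d\ge 2$. Our contributions are the following.

- We prove that every rigid graph in the plane has a persistent orientation with any prescribed placement of three DOFs, and we construct it in polynomial time.
- We exhibit, for every $d\ge3$, a rigid graph with no persistent orientation, and we show that recognizing the graphs which have one is NP-hard.
- We prove that testing persistence is coNP-complete in the plane. For $d\ge3$ it is coNP-hard even for leader–follower formations, so the tractable case of [8] is the only one of its kind unless P = NP.

Section II gives the model. Sections III and IV treat the design problem in the plane and in higher dimensions, respectively. Section V treats verification, and Section VI concludes. The longer proofs are in the appendices.

*Notation:* Graphs are simple, and directed graphs are orientations of simple graphs. Vectors are in boldface. $K_n$ is the complete graph, $G[X]$ is an induced subgraph, $V(F)$ is the set of ends of an edge set $F$, and $\deg^+(v)$ is the out-degree of $v$. We write $u\to X$ when $u$ has an arc to every vertex of $X$. The dimension $d$ is fixed, and
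$$\kappa\triangleq d(d+1)/2 .$$

## II. System Model

This section recalls rigidity and persistence and lists the standard facts that we use.

### A. Rigid Formations

Consider a graph $G=(V,E)$ with $|V|\ge d$. The positions $\mathbf p_v\in\mathbb R^d$ are *generic*, i.e., their coordinates are algebraically independent over $\mathbb Q$. For velocities $\mathbf q=(\mathbf q_v)$, define
$$\rho_{uv}(\mathbf q)\triangleq(\mathbf p_u-\mathbf p_v)^{\mathrm T}(\mathbf q_u-\mathbf q_v).$$
A *motion* of $G$ is a $\mathbf q$ with $\rho_e(\mathbf q)=0$ for all $e\in E$. The infinitesimal isometries of $\mathbb R^d$ form a space $\mathcal T$ of dimension $\kappa$ and give the *trivial* motions. A trivial motion that vanishes at $d$ generic points is zero.

Let $r(F)$ be the rank of $\{\rho_e:e\in F\}$. The graph is *rigid* if all its motions are trivial, or equivalently if $r(E)=d|V|-\kappa$. Independent sets, bases and circuits refer to the matroid with rank function $r$.

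An edge set $E$ is *M-connected* if $r(F)+r(E\setminus F)>r(E)$ whenever $\emptyset\ne F\subsetneq E$. Every edge set is partitioned into maximal M-connected subsets, its *M-components*, and the rank is additive over them.

We use the following facts; see [2], [11], [12] for F1–F3 and [13] for F4.

- **F1.** A *0-extension* adds a vertex joined to $d$ old vertices. Every motion extends uniquely to the new vertex. A *1-extension* deletes an edge $uv$ and adds a vertex joined to $u$, $v$ and $d-1$ other old vertices. It preserves rigidity. The union of two rigid graphs with at least $d$ common vertices is rigid.
- **F2.** $K_{d+2}$ is a circuit. Its dependency is $\sum_{uv}\gamma_u\gamma_v\rho_{uv}=0$, where the nonzero numbers $\gamma_u$ are the coefficients of the affine dependence among the $d+2$ points.
- **F3.** For $d=2$, an edge set is independent if and only if $|F|\le2|V(F)|-3$ for each of its nonempty subsets $F$. A circuit $C$ is rigid, has $2|V(C)|-2$ edges, and has minimum degree at least three.
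- **F4.** Let $o:V\to\mathbb Z_{\ge0}$ have sum $|E|$. Then $G$ has an orientation with out-degrees $o$ if and only if every $X\subseteq V$ induces at most $\sum_{v\in X}o(v)$ edges.

### B. Directed Formations and Persistence

An arc from $u$ to $v$ means that agent $u$ must maintain its distance to $v$.

**Definition 1 (Selection and Persistence).** A *selection* of a directed graph is a spanning subgraph in which each vertex $v$ keeps exactly $\min\{d,\deg^+(v)\}$ of its outgoing arcs. The directed graph is *persistent* if all its selections are rigid as undirected graphs.

This criterion is equivalent to the original kinematic definition [4], [5].

**Definition 2 (Degrees of Freedom).** A vertex $v$ has $\max\{0,d-\deg^+(v)\}$ DOFs, and it is a *leader* if $\deg^+(v)=0$. The number of DOFs of a directed graph is the sum over its vertices.

If there are $k$ DOFs, every selection has $d|V|-k$ edges. Hence a persistent graph has between $0$ and $\kappa$ DOFs.

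## III. Persistent Orientations in the Plane

This section solves the design problem for $d=2$. Call a vertex $v$ of a rigid graph $G$ *removable* if $G-v$ is rigid. Such a vertex can take responsibility for all its edges, because any two of them attach it rigidly to the rest.

**Proposition 1 (Four Removable Vertices).** Let $d=2$, and let $G$ have no isolated vertices. If its edge set is M-connected and has at least two elements, then $G$ is rigid and has at least four removable vertices.

*Proof:* See Appendix I-A. ∎

**Theorem 1 (Planar Persistent Orientation).** Let $G$ be rigid in $\mathbb R^2$, and let $f:V\to\{0,1,2\}$ have sum $3$. Then $G$ has a persistent orientation in which every vertex $v$ has $f(v)$ DOFs. Such an orientation can be computed in polynomial time.

*Proof:* See Appendix I-B. ∎

**Corollary 1.** A graph has a persistent orientation in the plane if and only if it is rigid.

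Two observations follow.

- The leader and the first follower (the agent with one DOF) can be any two agents, adjacent or not. Any three agents can instead hold one DOF each.
- The DOFs occupy at most three vertices, whereas Proposition 1 supplies four. This margin drives the induction, and $K_4$ shows that it cannot be improved.

## IV. Persistent Orientations in Higher Dimensions

We now turn to $d\ge3$. The smallest circuit $K_{d+2}$ then has fewer vertices than its $\kappa$ trivial motions, so each of its vertices can carry an indispensable outside constraint. This creates an obstruction.

### A. Rigid Graphs with No Persistent Orientation

**Definition 3 (Clique–Bar Graph).** A *clique–bar graph* has $m$ designated vertex-disjoint copies of $K_{d+2}$, called its cliques, and exactly $d|V|-\kappa+m$ edges. The edges that lie in none of these cliques are *bars*.

**Proposition 2 (Orientations of Clique–Bar Graphs).** Consider an orientation of a clique–bar graph $G$.

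1. If it is persistent, then the tail of every bar has out-degree at most $d$.
2. Suppose that $G$ is rigid, that each clique has one vertex whose outgoing arcs are exactly its $d+1$ clique edges, and that all other vertices have out-degree at most $d$. Then the orientation is persistent.

*Proof:* If the tail of a bar $e$ has out-degree above $d$, some selection omits $e$. The cliques are disjoint circuits, so this selection has rank at most $|E|-1-m<d|V|-\kappa$. In part 2, every selection omits exactly one edge from each clique and nothing else, which does not change the rank. ∎

Fix a copy of $K_d$, called the *base*, and label its vertices $g_1,\dots,g_d$ in any order. A *pendant* is a clique on new vertices $w_1,\dots,w_{d+2}$ together with the $\kappa$ bars
$$w_1g_k\ (3\le k\le d),\qquad w_ig_k\ (2\le i\le k\le d),\qquad w_{d+1}g_1,\qquad w_{d+2}g_2. \tag{1}$$
Since $d\ge3$, every $w_i$ meets a bar. In total, the pendant meets $\binom{d+2}{2}+\kappa=d(d+2)+1$ edges.

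**Theorem 2 (Nonexistence for $d\ge3$).** For every $d\ge3$, the base with $\kappa+1$ pendants is rigid in $\mathbb R^d$ and has no persistent orientation.

*Proof:* To build a pendant, add $w_1,\dots,w_d$ by 0-extensions, joining $w_i$ to $g_i,\dots,g_d$ and $w_1,\dots,w_{i-1}$. Next add $w_{d+1}$ and $w_{d+2}$ by 1-extensions that delete $w_1g_1$ and $w_1g_2$, respectively, with $w_2,\dots,w_d$ as the other neighbors. Finally add the edge $w_{d+1}w_{d+2}$. Hence the graph is rigid, and by the edge count it is a clique–bar graph.

Suppose that it has a persistent orientation. If no arc enters some pendant, then each of its vertices is the tail of a bar and has out-degree at most $d$. These vertices cannot be the tails of $d(d+2)+1$ edges. Thus every pendant receives an arc from the base.

All edges at the base are bars, so its vertices have out-degree at most $d$. Therefore at most $d^2-\binom d2=\kappa$ arcs leave the base, a contradiction. ∎

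**Remark 1.** In $\mathbb R^3$, this graph is a triangle with seven copies of $K_5$ attached. It has 38 vertices and 115 edges.

### B. Hardness of the Design Problem

With exactly $\kappa$ pendants, no arc of the base is left to spare. Further cliques must then compete for incoming bars, and this competition can encode a packing problem.

**Theorem 3 (Hardness of Orientation).** For every fixed $d\ge3$, it is NP-hard to decide whether a graph has a persistent orientation in $\mathbb R^d$.

*Proof:* See Appendix I-C. ∎

## V. Complexity of Testing Persistence

In this section, the orientation is given. We reduce from the NP-complete problem SET SPLITTING [14, SP4]. An instance is a nonempty family of two- or three-element subsets of a finite set $U$. It is *splittable* if there are two disjoint subsets of $U$ that each meet every member of the family.

### A. The Core Formation

The property "meets every member of the family" is computed by a monotone formula, in which each OR gate and each AND gate has two distinct inputs. Take two copies of this formula on the common input set $U$, with output gates $t_1$ and $t_2$.

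**Definition 4 (Core).** The *core* has as vertices the elements of $U$, the gates of both copies, two vertices $a_1,a_2$, and a set $Z=\{z_1,\dots,z_{d-1}\}$. Its arcs are as follows:

- $z_i\to z_j$ for $j<i$, and $a_1\to Z$, $a_2\to Z$;
- $x\to Z\cup\{a_1,a_2\}$ for every $x\in U$;
- each OR gate points to $Z$ and to its two inputs;
- each AND gate points to $Z\setminus\{z_1\}$ and to its two inputs.

Put $S_i\triangleq Z\cup\{a_i\}$. The *probe* $s_i$ is an additional vertex joined to all of $S_i$.

The cliques $S_1$ and $S_2$ behave as two bodies hinged along $Z$. Each element of $U$ discards one arc, and so it follows at most one of the two bodies.

**Proposition 3 (Motion of the Core).** Let $H$ be a selection of the core with both probes attached. Its space of motions has dimension $\kappa+1$. The family is splittable if and only if, for some such $H$, all motions satisfy
$$\rho_{s_1t_1}(\mathbf q)=\rho_{s_2t_2}(\mathbf q)=0. \tag{2}$$

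*Proof:* See Appendix II-A. ∎

### B. Case with Fewer than $\kappa$ Degrees of Freedom

**Theorem 4 (Hardness of Persistence).** Fix $d\ge2$ and $0\le k\le\kappa-1$. Testing persistence in $\mathbb R^d$ is coNP-hard for directed graphs with $k$ DOFs, at most one leader, and out-degrees at most $d+1$. In the plane, the problem is coNP-complete.

*Proof:* Add to the core the arcs $a_i\to s_i$, $s_i\to Z$ and $s_i\to t_i$ for $i=1,2$. The vertices $a_i$ and $s_i$ now have out-degree $d$. Only $Z$ has DOFs, and their number is $d+(d-1)+\dots+2=\kappa-1$.

The selections are the graphs $H+s_1t_1+s_2t_2$, with $H$ as in Proposition 3. Such a graph is non-rigid exactly when (2) holds for all motions of $H$. Hence the directed graph is persistent if and only if the family is not splittable.

To remove one DOF from a vertex $z\in Z$, add a new vertex $y$ with $z\to y$ and $y\to(S_1\cup\{s_1\})\setminus\{z\}$. This creates no new choices. In every selection, $y$ is joined to all vertices of the complete graph on $S_1\cup\{s_1\}$, so rigidity is unaffected. Repeating this step gives every smaller $k$.

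In the plane, a non-rigid selection is a certificate of non-persistence that can be checked in polynomial time [3]. ∎

**Remark 2.** For $k=\kappa-1$, these instances become acyclic when the two arcs $s_i\to t_i$ are deleted. Thus two arcs separate the easy acyclic case of [4] from a coNP-complete one.

### C. Case with $\kappa$ Degrees of Freedom

With $\kappa$ DOFs, a selection has no spare edge, so the two conditions in (2) must be merged into one constraint. The next result does this for $d\ge3$.

**Proposition 4 (Coupler).** For $d\ge3$ there is a directed graph $\Gamma$, depending only on $d$, whose vertices are the *terminals* $S_1\cup\{s_1,t_1,s_2,t_2\}$ and a set $Y$ of inner vertices, with the following properties.

1. Every edge meets $Y$. Inner vertices have out-degree $d$, the terminal $s_1$ has out-degree one, and the other terminals have out-degree zero.
2. Terminal velocities $\mathbf q$ extend to a motion of $\Gamma$ if and only if
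$$\rho_{s_1t_1}(\mathbf q)+\beta\,\rho_{s_2t_2}(\mathbf q)=0, \tag{3}$$
and the extension is unique. Here $\beta$ is a rational function of the positions, defined over $\mathbb Q$, that is not constant in the position of some inner vertex.

*Proof:* See Appendix II-B. ∎

**Theorem 5 (Hardness for Leader–Follower Formations).** Fix $d\ge3$. Testing persistence in $\mathbb R^d$ is coNP-hard for directed graphs with $\kappa$ DOFs and out-degrees at most $d+1$. This holds even if all DOFs belong to $d$ mutually adjacent vertices of out-degrees $0,1,\dots,d-1$.

*Proof:* Add to the core the arcs $a_1\to s_1$, $s_1\to Z$ and $s_2\to S_2$, and the coupler $\Gamma$. The vertices of $S_2$ have out-degrees $0,\dots,d-1$, and all others have out-degree $d$ or $d+1$. The selections are the graphs $H\cup\Gamma$.

Let $\mathbb K$ be the field generated by the coordinates of the vertices of $H$. Choose a nontrivial motion $\mathbf q$ of $H$ with entries in $\mathbb K$. By Propositions 3 and 4, $H\cup\Gamma$ is non-rigid exactly when $\mathbf q$ satisfies (3). Since $\beta\notin\mathbb K$, this is equivalent to (2). The directed graph is therefore persistent if and only if the family is not splittable. ∎

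The remaining case is due to Bang-Jensen and Jordán. We include a short proof for completeness.

**Proposition 5 (Three DOFs in the Plane [8]).** For $d=2$, persistence of a directed graph with three DOFs can be tested in polynomial time.

*Proof:* Selections have $2|V|-3$ edges. By F3, some selection is non-rigid exactly when there are a set $X$ with $|X|\ge2$ and a function $\delta:V\to\{0,1,2\}$ of sum two such that every $v\in X$ has at least $2-\delta(v)$ out-neighbors in $X$. There are $O(|V|^2)$ choices of $\delta$. For each of them, the largest set with this out-neighbor property is found by repeatedly deleting the vertices that violate it. ∎

Table I collects the results.

**Table I. Design and verification of persistent formations**

| | $d=2$ | $d\ge3$ |
|---|---|---|
| Every rigid graph has a persistent orientation | Yes (Thm. 1) | No (Thm. 2) |
| Deciding whether one exists | Polynomial (Cor. 1) | NP-hard (Thm. 3) |
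| Testing persistence with $k<\kappa$ DOFs | coNP-complete (Thm. 4) | coNP-hard (Thm. 4) |
| Testing persistence with $\kappa$ DOFs | Polynomial [8] | coNP-hard (Thm. 5) |

**Remark 3.** In $\mathbb R^3$, *structural* persistence is equivalent to persistence with at most one leader [5], so Theorems 4 and 5 apply to it as well. A recent preprint [15] gives a deterministic polynomial-time test for rigidity in $\mathbb R^3$. With that test, the verification problems for $d=3$ are also in coNP, and hence coNP-complete. None of our theorems depends on [15].

## VI. Conclusion

In this paper, we resolved the design and verification problems for persistent formations. In the plane, rigidity is the only requirement for a persistent orientation, and the DOFs can be placed freely. The orientations that we construct have three DOFs, so they can also be verified efficiently, although verification in general is coNP-complete. From dimension three on, rigidity is not sufficient, deciding the existence of a persistent orientation is NP-hard, and verification is coNP-hard even for leader–follower formations.

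## Appendix I. Proofs of the Orientation Results

### A. Proof of Proposition 1

We grow the graph one ear at a time. This use of matroid ears follows Jackson and Jordán [12], and counts of degree-three vertices in an ear also appear in [16]. Here we track, in addition, which old vertices stay removable.

Call $X\subseteq V$ *good* if $G[X]$ is rigid and has four removable vertices. The edge set contains a circuit. By F3, a circuit on $n$ vertices has degree sum $4n-4$ and minimum degree three, so it has at least four vertices of degree three. Deleting one of them leaves $2(n-1)-3$ independent edges, which form a rigid graph. Hence the vertex set of a circuit is good.

Let $X$ be a maximal good set, and suppose that $X\ne V$. Let $F$ be the edge set of $G[X]$. Then $\emptyset\neq F\ne E$, so by M-connectivity there is a minimal $A\subseteq E\setminus F$ with
$$r(F\cup A)<r(F)+r(A).$$
By minimality, $A$ is independent, and for every basis $B$ of $F$,
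$$B\cup(A-e)\text{ is independent for all }e\in A,\qquad r(F\cup A)=r(F)+|A|-1. \tag{4}$$

Thus $B\cup A$ contains a unique circuit $C$, and $C$ contains $A$ and at least one edge of $F$. Put $Y=V(A)\setminus X$. Every edge of $A$ meets $Y$, because $F$ is induced. By F1 and F3, the edge set $F\cup C=F\cup A$ is rigid on $X\cup Y$. Then (4) gives
$$|A|=2|Y|+1 .$$
Let $g$ be the number of edges of $A$ between $X$ and $Y$.

*1) New removable vertices:* The $A$-degrees of the vertices in $Y$ are at least three and sum to $4|Y|+2-g$. Hence at least $g-2$ of them equal three. By (4), deleting such a vertex from $B\cup A$ leaves $2(|X|+|Y|-1)-3$ independent edges. That vertex is therefore removable in $G[X\cup Y]$.

*2) Old removable vertices:* Let $v$ be removable in $G[X]$ and meet at most one edge of $A$. Choose $e\in A$ so that $A-e$ avoids $v$, and choose a basis $B'$ of $G[X]-v$. Since $B'$ extends to a basis of $F$, the set $B'\cup(A-e)$ is independent by (4). It has $2(|X|+|Y|-1)-3$ edges, so $v$ stays removable. Hence at most $g/2$ removable vertices are lost.

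If $|Y|=1$, the three edges of $A$ have distinct ends in $X$, and no vertex is lost. If $|Y|\ge2$, the independent set $A$ has at most $2|Y|-3$ edges inside $Y$. Then $g\ge4$, and so $g-2\ge g/2$. In both cases $X\cup Y$ is good, contrary to the maximality of $X$. ∎

### B. Proof of Theorem 1

We use induction on $|E|$. A single edge is directed toward the end with $f=2$. Now let $|E|\ge2$.

*1) $E$ is M-connected:* By Proposition 1, there is a removable vertex $v$ with $f(v)=0$. Orient $G-v$ by induction, and direct all edges at $v$ away from $v$. There are at least two of them, since $G$ is rigid. Every selection is a 0-extension of a selection of $G-v$, and hence is rigid.

*2) $E$ has M-components $E_1,\dots,E_k$ with $k\ge2$:* Each graph $G_i=(V(E_i),E_i)$ is rigid, either by Proposition 1 or because it is a single edge. Choose a basis $L_i$ of $E_i$. The union $L$ of these bases is a basis of $E$.

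By F3 and F4, $L$ has an orientation with out-degrees $2-f(v)$. Let $o_i(v)$ be the out-degree of $v$ within $L_i$. Since $|L_i|=2|V(E_i)|-3$, the function $f_i=2-o_i$ on $V(E_i)$ takes values in $\{0,1,2\}$ and has sum three. Orient each $G_i$ by induction with DOFs $f_i$, and take the union of these orientations.

Fix a vertex $v$, and recall that $\sum_io_i(v)=2-f(v)\le2$.

- If some $o_i(v)=2$, then $f(v)=0$. The vertex has at least two outgoing arcs in $G_i$ and none in the other components.
- Otherwise, $v$ has exactly $o_i(v)$ outgoing arcs in each $G_i$, and so $2-f(v)$ in total.

In both cases $v$ has $f(v)$ DOFs. Moreover, every selection of $G$ restricts to a selection of each $G_i$. This restriction is rigid, so it spans $E_i$ in the matroid. The whole selection therefore spans $E$ and is rigid.

The first case disposes of at least two edges, and the second partitions the edges among at least two calls. Hence there are $O(|E|)$ calls. Each needs the M-components and either at most $|V|$ rigidity tests or one degree-constrained orientation. All these tasks take polynomial time. ∎

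### C. Proof of Theorem 3

We reduce from 3-DIMENSIONAL MATCHING. An instance consists of disjoint sets $I,J,J'$ of size $n$ and a set of triples in $I\times J\times J'$. The question is whether $n$ of the triples cover all elements. It is NP-complete even if every element lies in at most three triples [14, SP1].

*1) Construction:* Start with the base and $\kappa$ pendants. Fix an order of the base, and choose the labels in (1) separately for each pendant, so that the $k$-th base vertex is adjacent to $w_{d+2}$ in exactly $d-k+1$ pendants.

An *anchor* is a new vertex joined to all of the base. The base and all anchors form the *ground*. Every element of $J\cup J'$ becomes a vertex, called a *resource*, joined to $d-1$ anchors of its own.

Every $i\in I$ becomes a clique on vertices $u_1,\dots,u_{d+2}$, called a *selector*, with the following numbers of bars:

- $d-k+1$ bars at $u_k$, for $k\le d-3$;
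- one bar at each of $u_d$ and $u_{d+1}$;
- two bars at each of the three *ports* $u_{d-2}$, $u_{d-1}$ and $u_{d+2}$.

Each triple $(i,j,j')$ receives its own port of selector $i$, and the two bars of this port end at $j$ and $j'$. Every other selector bar ends at an anchor of its own.

A selector has $\kappa+2$ bars and so meets $d(d+2)+3$ edges. Each of the $2n$ resources adds only $d-1$ further edges. The graph $G$ therefore has $d|V|-\kappa+(\kappa+n)$ edges, and it is a clique–bar graph with $\kappa+n$ cliques.

*2) A persistent orientation gives a matching:* Let $N$ be the number of ground vertices. They induce $dN-\kappa$ edges, and each has out-degree at most $d$ by Proposition 2. Hence at most $\kappa$ arcs leave the ground. As in Theorem 2, each pendant needs one of them. Thus no arc goes from the ground to a resource or a selector.

Each resource consequently has $d-1$ arcs to its anchors and at most one arc to a port. At most $2n$ arcs enter the selectors in total.

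If every vertex of a selector is the tail of a bar, then its out-degrees are at most $d$, so it receives at least three arcs. Otherwise, all bars at one of its vertices are incoming. That vertex must be the port of a triple, and it receives two arcs. Since there are $n$ selectors, the second alternative holds for all of them. No resource serves two ports, so these $n$ triples form a matching.

*3) A matching makes $G$ rigid:* Rename the ports so that $u_{d+2}$ is the port of the chosen triple in each selector. Rank is maximal at generic positions, so it suffices to find one placement at which all motions are trivial.

Place all vertices generically, except for the anchors of the resources. A resource $x$ has at most three bars to ports, and their directions are linearly independent because $d\ge3$. Choose a vector $\mathbf n_x$ that is orthogonal to the bars of the unchosen triples, but not to the bar of the chosen triple. Place the anchors of $x$ near $\mathbf p_x$, off the hyperplane of the base, in $d-1$ directions that span $\mathbf n_x^\perp$.

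Let $\mathbf q$ be a motion. After subtracting a trivial motion, it vanishes on the base. It then vanishes on the pendants and anchors, and $\mathbf q_x$ is a multiple of $\mathbf n_x$ for every resource $x$. Hence every bar $u_ky$ with $k\le d+1$ gives
$$(\mathbf p_{u_k}-\mathbf p_y)^{\mathrm T}\mathbf q_{u_k}=0, \tag{5}$$
as if its far end $y$ were at rest.

For a fixed selector, take the complete graph on the base and these far ends. Add $u_1,\dots,u_d$ by 0-extensions along their bars and clique edges, with $u_{d-2}$ temporarily joined to the anchor of $u_{d+1}$. Then add $u_{d+1}$ by the 1-extension that deletes this temporary edge. The resulting auxiliary graph is rigid and generically placed.

By (5), the velocities $\mathbf q_{u_1},\dots,\mathbf q_{u_{d+1}}$, extended by zero, form a motion of this auxiliary graph. They are therefore zero. The clique edges now force $\mathbf q_{u_{d+2}}=\mathbf 0$, and the bars of the chosen triples force every resource to be at rest. Thus $G$ is rigid.

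*4) A matching gives a persistent orientation:* Direct each base edge toward its earlier end, each anchor toward the base, and each resource toward its anchors. In every pendant and selector, direct the bars at the last vertex inward and all other bars outward. Direct the clique edges from higher to lower index, except for $w_1\to w_{d+1}$ and $u_{d-2}\to u_{d+1}$.

The outgoing arcs of the last vertex of each clique are exactly its $d+1$ clique edges. Each $w_1$ has out-degree $d-1$, and every remaining vertex has out-degree $d$. By Proposition 2, the orientation is persistent. ∎

## Appendix II. Proofs of the Verification Results

### A. Proof of Proposition 3

The graph on $Z\cup\{a_1,a_2\}$ is $K_{d+1}$ minus an edge, so its motions form a space of dimension $\kappa+1$. The graph $H$ arises from it by 0-extensions: first the elements of $U$, then the gates, each after its inputs, and finally the probes. This proves the first claim.

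For $i=1,2$, let $\mathbf q^i$ be a nonzero motion that vanishes on $S_i$. It is nontrivial, so it spans the motions of $H$ modulo $\mathcal T$. Scale it so that its value at $a_{3-i}$ is rational in the positions of $Z\cup\{a_1,a_2\}$. Define
$$X_i\triangleq\{v:\mathbf q^i_v=\mathbf 0\}.$$
Then $S_i\subseteq X_i$ and $a_{3-i}\notin X_i$.

Let $v$ be an element of $U$ or a gate, and let $N(v)$ be its $d$ out-neighbors in $H$. The velocity $\mathbf q^i_v$ is the unique solution of
$$(\mathbf p_v-\mathbf p_u)^{\mathrm T}\mathbf q^i_v=(\mathbf p_v-\mathbf p_u)^{\mathrm T}\mathbf q^i_u,\qquad u\in N(v).$$
By induction, $\mathbf q^i_u$ is rational in the positions of the vertices that precede $v$. Since $\mathbf p_v$ is generic over these positions, the right-hand side vanishes only if $\mathbf q^i_u=\mathbf 0$. Therefore
$$v\in X_i\iff N(v)\subseteq X_i. \tag{6}$$

Likewise, $\mathbf q^i_{s_i}=\mathbf 0$, and $\mathbf q^i_{t_i}$ does not depend on $\mathbf p_{s_i}$. Hence $\rho_{s_it_i}(\mathbf q^i)=0$ exactly when $t_i\in X_i$. It follows that (2) holds for all motions if and only if $t_1\in X_1$ and $t_2\in X_2$.

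Suppose that both memberships hold. By (6), an element $x\in U$ lies in $X_i$ exactly when $N(x)=S_i$, so $U\cap X_1$ and $U\cap X_2$ are disjoint. An AND gate keeps both inputs, and an OR gate keeps at least one. By (6) and induction, every gate in $X_i$ is true on the input set $U\cap X_i$. Applying this to $t_1$ and $t_2$ shows that the family is splittable.

Conversely, let $U_1,U_2$ split the family. Let each $x\in U_i$ keep its arcs to $S_i$. In the $i$-th copy of the formula, let each OR gate that is true on $U_i$ keep its arcs to $Z$ and to one true input. Make the remaining choices arbitrarily. Then (6) gives $t_i\in X_i$ for $i=1,2$. ∎

### B. Proof of Proposition 4

We use a chain of hinged cliques. Closed rings of this kind are classical examples in spatial rigidity [17].

Put $h_0=\{s_1,t_1\}$ and $h_{\kappa+1}=\{s_2,t_2\}$. Take disjoint new pairs $h_1,\dots,h_\kappa$ and new sets $W_0,\dots,W_\kappa$ of size $d-2$. These new vertices form $Y$. For $0\le j\le\kappa$, let $Q_j$ be the complete graph on $h_j\cup W_j\cup h_{j+1}$ without the two edges $h_j$ and $h_{j+1}$. Let $\sigma_j(uv)=\gamma_u\gamma_v$ be the dependency of that complete graph given by F2. The *chain* is the union of the $Q_j$.

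*1) Eliminating the inner velocities:* Call edge weights $\omega$ on the chain *balanced* if $\sum_e\omega_e\rho_e$ involves no velocity in $Y$. We show that balanced weights are unique up to scale.

Let $\omega$ be balanced, and put $\ell_j=\sum_{e\in Q_j}\omega_e\rho_e$. This functional does not involve $W_j$. Write $\ell_j=\ell_j^-+\ell_j^+$, where the two terms involve only $h_j$ and only $h_{j+1}$, respectively. Balance at $h_j$ means that
$$\ell_{j-1}^++\ell_j^-=0,\qquad 1\le j\le\kappa. \tag{7}$$
Every $\ell_j$ vanishes on $\mathcal T$. By (7), all the $\ell_j^-$ and $-\ell_j^+$ thus have the same restriction $\tau$ to $\mathcal T$. In particular, $\tau$ vanishes on each subspace $\mathcal T_j$ of trivial motions that fix both points of $h_j$.

The subspaces $\mathcal T_1,\dots,\mathcal T_\kappa$ span $\mathcal T$. Indeed, $\mathcal T$ has a basis of $\kappa$ infinitesimal rotations about affine subspaces of dimension $d-2\ge1$. The claim holds if the two points of $h_j$ are distinct points of the $j$-th axis. For distinct points, $\mathcal T_j$ has constant dimension and varies continuously. The claim therefore holds at nearby generic positions. It is a rank condition over $\mathbb Q$, so it holds at all generic positions. Hence $\tau=0$.

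A functional that involves only two points and vanishes on $\mathcal T$ is a multiple of their $\rho$. Thus
$$\ell_j^-=-\mu_j\rho_{h_j},\qquad \ell_j^+=-\nu_j\rho_{h_{j+1}}$$
for some scalars $\mu_j,\nu_j$. The weights on $Q_j$, together with $\mu_j$ and $\nu_j$ on the two missing edges, form a dependency of $K_{d+2}$. By F2, it equals $c_j\sigma_j$ for some $c_j$. Equation (7) now reads
$$c_{j-1}\sigma_{j-1}(h_j)+c_j\sigma_j(h_j)=0,\qquad 1\le j\le\kappa .$$

Conversely, every solution of these equations gives balanced weights. The balanced weights therefore form a line, and its nonzero members vanish on no edge. For them, $\sum_e\omega_e\rho_e$ is a nonzero multiple of $\rho_{s_1t_1}+\beta\rho_{s_2t_2}$, where
$$\beta=(-1)^\kappa\prod_{j=0}^{\kappa}\frac{\sigma_j(h_{j+1})}{\sigma_j(h_j)}. \tag{8}$$

*2) Dependence on an inner vertex:* Take $w\in W_0$, and write $h_1=\{u,u'\}$. The position $\mathbf p_w$ enters (8) only through the factor $\gamma_u\gamma_{u'}/(\gamma_{s_1}\gamma_{t_1})$. By Cramer's rule, each of these $\gamma_v$ can be taken to be an affine function of $\mathbf p_w$. It vanishes exactly on the hyperplane through the $d$ vertices of $Q_0$ other than $v$ and $w$. These four hyperplanes are distinct, so $\beta$ is not constant in $\mathbf p_w$.

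*3) Completion and orientation:* Let $\mathbf M$ be the matrix with rows $\rho_e$, restricted to the $d|Y|$ columns of the inner velocities. The $d$ possible edges from a vertex $y\in Y$ to $S_1$ span the coordinates of $y$. We can therefore add edges between $Y$ and $S_1$, each raising the rank of $\mathbf M$, until this rank is $d|Y|$. Let $\Gamma$ be the resulting graph.

The left kernel of $\mathbf M$ is still the line of balanced weights, so $\Gamma$ has $d|Y|+1$ edges. The equations for the inner velocities are solvable exactly when (3) holds, and their solution is unique. This proves property 2.

Direct the edge $s_1w$ away from $s_1$. Its balanced weight is nonzero, so deleting its row from $\mathbf M$ leaves a nonsingular square matrix. A nonzero term of the determinant assigns every remaining edge to one of its ends in $Y$, with $d$ edges assigned to each inner vertex. Directing each edge away from that end gives property 1. ∎
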